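\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\lefth}{\overleftarrow{h}}
\newcommand{\righth}{\overrightarrow{h}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hk}{Hk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

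\begin{document}
\title{Kuga--Satake lifts of Yun's local systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patrikis proved that Yun's motivic $G^\vee$-local systems on $\PP^1-\{0,1,\infty\}$ lift through central torus extensions of $G^\vee$, and that the specializations of the lifts are again motivic. We give a shorter proof, which constructs no new Hecke eigensheaf. The Hecke operators of the adjoint group already act on Yun's moduli stack. They produce tensor square roots of his local systems, and the lift is read off by viewing these as modules over matrix algebras. We also give a one-page proof of Patrikis's companion theorem that the weight-graded pieces of intersection cohomology come from Andr\'e motives.
\end{abstract}
\maketitle

\section{Background: lifting Yun's local systems}

The Kuga--Satake construction lifts the orthogonal Hodge structure of a $K3$ surface through $\mr{GSpin}\to\mr{SO}$ and finds the lift in the cohomology of an abelian variety. Patrikis has conjectured that motivic Galois representations lift in the same way through every surjection whose kernel is a central torus, subject to a parity condition at real places. In \cite{Pat} he proved an $\ell$-adic form of this for a family of examples that abelian varieties do not reach. This note simplifies the proof.

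Write $\Gamma_F$ for the absolute Galois group of a field $F$, and $\mc M_{F,E}$ for Andr\'e's abelian category of motives over $F$ with coefficients in $E$ \cite{And}. Throughout, $G$ is a split, simple, simply-connected group of type $A_1$, $D_{2m}$, $G_2$, $E_7$ or $E_8$. The field of definition $k$ and the field of coefficients $\Q'$ are both $\Q$ in types $D_{4m}$, $G_2$, $E_8$, and both $\Q(\sqrt{-1})$ in the other types. Put
\[
L=\Ql(\sqrt{-1})\supset\Q',\qquad X=\PP^1_k-\{0,1,\infty\}.
\]

\begin{defn}
Let $F$ be a number field. A representation of $\Gamma_F$ over $L$ is \emph{motivated} if it is isomorphic to the realization of an object of $\mc M_{F,\Q'}$. A homomorphism from $\Gamma_F$ to the $L$-points of a linear algebraic group is \emph{weakly motivic} if its composite with some faithful representation is motivated.
\end{defn}

For a split reductive group $J$, let $2\delta$ be the sum of the positive coroots, and set
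\[
J_1=(J\times\Gm)/\langle(2\delta(-1),-1)\rangle,\qquad \nu\colon J_1\to\Gm,\quad (g,z)\mapsto z^{-2}.
\]
Since $G^\vee$ is adjoint, $\nu$ identifies $G^\vee_1$ with $G^\vee\times\Gm$. To each odd character $\chi$ of a double cover of the center of $G$, Yun \cite{Yun} attaches a homomorphism
\[
\rho_\chi=(\rho,\mr{cyc})\colon\pi_1(X)\to G^\vee(L)\times L^\times=G^\vee_1(L)
\]
with weakly motivic specializations. We recall its definition in \S\ref{setting}. The main theorem is the following.

\begin{thm}[{Patrikis, \cite[Theorem 1.4]{Pat}}]\label{main}
Let $\tH\to G^\vee$ be a surjection of split connected reductive groups whose kernel is a central torus.
\begin{enumerate}
\item The homomorphism $\rho_\chi$ has a continuous lift $\tilde\rho_\chi\colon\pi_1(X)\to\tH_1(L)$.
\item For every number field $F\supset k$ and every $t\in X(F)$, the specialization $\tilde\rho_{\chi,t}\colon\Gamma_F\to\tH_1(L)$ of this lift is weakly motivic.
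\end{enumerate}
\end{thm}

Patrikis builds a moduli stack of bundles for the group dual to $\tH$, compares it with Yun's stack along the Birkhoff stratification, and proves that Yun's eigensheaf extends to an eigensheaf on it. That last step needs an affineness lemma resting on the Picard group of the affine Grassmannian, two perversity estimates, and a symmetric tensor structure on the eigenvalue. Yun's survey \cite{YunCDM} develops this method for general groups. (F{\ae}rgeman's work \cite{Fae} on the motivicity of rigid local systems is over $\mathbb C$ and uses the categorical geometric Langlands program.)

The proof below avoids these steps. Yun's stack is itself a stack of $G^{\mr{ad}}$-bundles, so each irreducible representation $V$ of $(G^\vee_{\mr{sc}})_1$ yields, formally, a complex $\mc E(V)$ on $X$. Two observations then suffice.
\begin{itemize}
\item The representation $V\otimes V$ descends to $G^\vee_1$. Hence $\mc E(V)^{\otimes2}$ is one of Yun's local systems, and so $\mc E(V)$ is a pure local system of rank $\dim V$.
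\item The local system $\mc E(V)$ is a module over $\rho^*\End(V)$. Hence it is a linear lift of the projective representation that $\rho$ defines on $V$. A lift to $\tH_1$ is just a finite list of such linear lifts.
\end{itemize}
Two ingredients are borrowed. The normalizer of an Iwahori subgroup is used to identify the components of a moduli stack, as in \cite[Corollary 1.2]{HNY} and \cite[\S4.1]{Pat}. The passage from Hecke operators to motives in \S\ref{motives} follows \cite[\S4.3]{Yun} and \cite[\S\S5--6]{Pat}. We prove what we use of both.

Theorem \ref{main} is proved in \S\S\ref{hecke}--\ref{motives}. In \S\ref{IH}, which is not needed for it, we recover two further results of \cite{Pat}.

\begin{thm}[{\cite[Theorem 1.5]{Pat}}]\label{IHthm}
Let $Y$ be a quasi-projective variety over a finitely generated field $F$ of characteristic zero, with an action of a finite $F$-group scheme $\Phi$. Let $E$ be a number field, embedded in a finite extension $\Lambda$ of $\Ql$, and let $e\in E[\Phi(\overline F)]^{\Gamma_F}$ be an idempotent. Then $\Gr^W_w e\IH^m(Y_{\overline F},\Lambda)$ and $\Gr^W_w e\IH^m_c(Y_{\overline F},\Lambda)$ are realizations of objects of $\mc M_{F,E}$, for all $w$ and $m$.
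\end{thm}

\begin{thm}[{compare \cite[Theorem 6.1]{Pat}}]\label{allreps}
For the lift constructed below, the composite of $\tilde\rho_{\chi,t}$ with every representation of $\tH_1$ is motivated.
\end{thm}

Patrikis deduces Theorem \ref{IHthm} from a motivated decomposition theorem extending that of de Cataldo and Migliorini \cite{dCM2}; we neither use nor reprove it. Ivorra and Morel \cite{IM} later obtained motives for intersection cohomology by constructing the four operations on perverse Nori motives. Our proof is a single formula, (\ref{IHformula}), in the cohomology of pairs. It applies the cellular method of Beilinson and Nori, in the spirit of \cite{Ara1} and \cite{dCM1}.

\section{The setting}\label{setting}

This section states the results quoted in the proof of Theorem \ref{main}. Until \S\ref{IH}, sheaves and representations have coefficients in $L$. We write $D(-)$ for the bounded constructible derived category.

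\subsection{Geometric Satake}
Let $Z$ be the center of $G$, let $G^{\mr{ad}}=G/Z$, and put $H=(G^\vee_{\mr{sc}})_1$. For a dominant coweight $\lambda$ of $G^{\mr{ad}}$, let $\IC_\lambda$ be the intersection complex of the Schubert variety $\Gr_{\le\lambda}\subset\Gr_{G^{\mr{ad}}}$, and let $d_\lambda=\dim\Gr_{\le\lambda}$. This variety is smooth when $\lambda$ is minuscule, a term which for us includes $\lambda=0$.

Under convolution, the direct sums of the sheaves $\IC_\lambda(n)$ form a tensor category equivalent to $\Rep(H)$. See \cite{MV}, and \cite[\S3]{AB}, \cite[Remark 2.9]{HNY} for this form over $k$. The sheaf $\IC_\lambda(n)$ corresponds to the irreducible representation of highest weight $\lambda$ on which $\Gm$ acts by $z^{d_\lambda-2n}$. Thus $\IC_0(1)$ corresponds to $\nu$. The sheaves on the neutral component $\Gr_G$ correspond to the subcategory $\Rep(G^\vee_1)$.

In all our types the centers of $G$ and $G^\vee_{\mr{sc}}$ are killed by $2$. Therefore
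\begin{equation}\label{square}
\text{if $V$ corresponds to $\IC_\lambda$, then $V\otimes V\otimes\nu^{d_\lambda}$ is a representation of $G^\vee$.}
\end{equation}

\subsection{Hecke operators}\label{heckedef}
Let $\mc B$ be a moduli stack of $G^{\mr{ad}}$-bundles on $\PP^1$ with level structures at $0,1,\infty$. Its Hecke stack $\Hk$ classifies a point $x\in X$, two points of $\mc B$, and an isomorphism between them away from $x$. The projections $\lefth,\righth\colon\Hk\to\mc B\times X$ are fibrations with fiber $\Gr_{G^{\mr{ad}}}$. Each $V\in\Rep(H)$ gives a complex $\IC_V$ on $\Hk$ and an endofunctor
\[
\TT_V=\righth_!\bigl(\lefth^*(-)\otimes\IC_V\bigr)
\]
of $D(\mc B\times X)$, which is $D(X)$-linear by the projection formula. The assignment $V\mapsto\TT_V$ is a monoidal functor to $D(X)$-linear endofunctors. The same holds for $G$-bundles and $\Rep(G^\vee_1)$. See \cite[\S4.1]{Yun} for this formalism.

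\subsection{Yun's eigensheaf}
Let $\mc G$ be the Bruhat--Tits group scheme on $\PP^1$ that equals $G$ over $X$, is an Iwahori group scheme at $1$, and is given at $0$ and $\infty$ by the parahorics of \cite{Yun}. Let $K$ be the reductive quotient of its fiber at $0$, and $K'\to K$ the canonical connected double cover. The constant group $Z$ is a central subgroup of $\mc G$ and of $K$. Its preimage $Z'\subset K'$ is constant over $k$, and the characters of $Z'$ take values in $\Q'$. Yun's stack is
\[
\Bun=\Bun_{\mc G}\times_{\BB K}\BB K'.
\]
The group $Z'$ acts by automorphisms on every point of $\Bun$. A character of $Z'$, or a complex on $\Bun$, is \emph{odd} if $\ker(Z'\to Z)$ acts on it by the sign character. Fix an odd character $\chi$.

\begin{thm}[Yun \cite{Yun}]\label{yun}
\leavevmode
\begin{enumerate}
\item There is an open immersion $j\colon\BB A\to\Bun$, with $A$ a finite $k$-group scheme with center $Z'$, outside which every odd complex on $\Bun_{\bar k}$ vanishes. The group $A(\bar k)$ has a unique absolutely irreducible representation $R$ with central character $\chi$.
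\item There is a local system $\mc F$ on $\BB A$ with geometric stalk $R$, and $\mc A=j_!\mc F$ is a Hecke eigensheaf. Its eigenvalue is, by definition, $\rho_\chi$. In particular there are isomorphisms
\[
\TT_V(\mc A\boxtimes L)\cong\mc A\boxtimes\rho_\chi^*V\qquad(V\in\Rep(G_1^\vee)),
\]
natural in $V$ and compatible with the monoidal structure of $V\mapsto\TT_V$.
\item Let $V_{\mr{qm}}$ be the quasi-minuscule representation of $G^\vee$, which is faithful. For every number field $F\supset k$ and $t\in X(F)$, the representation $(\rho^*V_{\mr{qm}})_t$ is motivated and pure of weight $0$.
\end{enumerate}
\end{thm}

These are \S2.6 and Theorem 3.2, Theorem 4.2, and Proposition 4.6 of \cite{Yun}, respectively.\footnote{The descent of $R$ to $k$ is part of the construction of $\rho_\chi$. As Patrikis pointed out, the obstruction in \cite[Lemma 2.7]{Yun} should be taken in $H^2(\Gamma_k,\overline\Q^\times)$, which vanishes by a theorem of Tate.}

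\section{Hecke operators for the adjoint group}\label{hecke}

The quotient $\mc G/Z$ is a Bruhat--Tits group scheme for $G^{\mr{ad}}$. Put
\[
\mc B=\Bun_{\mc G/Z}\times_{\BB(K/Z)}\BB K'.
\]
Let $\mathbf I$ be the Iwahori subgroup that $\mc G/Z$ defines in the loop group of $G^{\mr{ad}}$ at $1$, and let $\mathbf N$ be its normalizer. The finite group $\Omega=\mathbf N/\mathbf I$ acts on $\mc B$ by regluing at $1$. The quotient $[\mc B/\Omega]$ is again a stack of $G^{\mr{ad}}$-bundles with level structure, the level group at $1$ now being $\mathbf N$.

\begin{lemma}\label{adjoint}
The natural map $\Bun\to[\mc B/\Omega]$ is an isomorphism.
\end{lemma}

\begin{proof}
For a $\mc G/Z$-torsor on $\PP^1_S$, the lifts to $\mc G$ form a $Z$-gerbe. Call its fiberwise class in $H^2(\PP^1_{\bar k},Z)$ the degree; this is locally constant on $S$. The restriction of the gerbe to the section $0_S$ is the gerbe of lifts to $K$ of the associated $K/Z$-torsor. Since $H^0(\PP^1_{\bar k},Z)=Z$ and $H^1(\PP^1_{\bar k},Z)=0$, a trivialization along $0_S$ of a gerbe of degree zero extends to $\PP^1_S$, uniquely up to unique isomorphism. Hence
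\[
\Bun_{\mc G}=\Bun^{\deg=0}_{\mc G/Z}\times_{\BB(K/Z)}\BB K,\qquad\text{and so}\qquad \Bun=\mc B^{\deg=0}.
\]
Regluing at $1$ by a loop $g\in G^{\mr{ad}}(\bar k((s)))$ changes the degree by the class of $g$ in $H^1(\bar k((s)),Z)\cong H^2(\PP^1_{\bar k},Z)$. This group is the quotient of the coweight lattice by the coroot lattice, and $\Omega$ maps isomorphically onto it \cite{IwM}. So $\Omega$ permutes the degrees simply transitively.
\end{proof}

By \S\ref{heckedef}, $\TT_V$ now acts on $D(\Bun\times X)$ for every $V\in\Rep(H)$. For $V\in\Rep(G^\vee_1)$ this is Yun's action: the map from his Hecke stack to the new one is, on the fibers of $\righth$, the inclusion of the neutral component $\Gr_G\subset\Gr_{G^{\mr{ad}}}$.

\begin{prop}\label{functor}
There is a monoidal functor $\mc E\colon\Rep(H)\to\Loc(X)$ that extends the monoidal functor $\rho_\chi^*$ on $\Rep(G^\vee_1)$ and satisfies
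\[
\TT_V(\mc A\boxtimes L)\cong\mc A\boxtimes\mc E(V),\qquad \operatorname{rank}\mc E(V)=\dim V.
\]
\end{prop}

We make no claim about commutativity constraints, and will need none.

\begin{proof}
Let $D_\chi\subset D(\Bun\times X)$ be the full subcategory of complexes on whose cohomology stalks $Z'$ acts by $\chi$. The group $Z'=\ker(K'\to K/Z)$ acts on a point of $\mc B$ through its $K'$-torsor alone. It therefore acts on the points of $\Hk$, compatibly with both projections and trivially on $\IC_V$. So $\TT_V$ preserves $D_\chi$.

The functor $\mc A\boxtimes(-)\colon D(X)\to D_\chi$ is an equivalence. Indeed, Theorem \ref{yun}(1), applied over each point of $X(\bar k)$, shows that objects of $D_\chi$ are extended by zero from $\BB A\times X$. There the functor has the right adjoint $\mc C\mapsto(\mc F^\vee\otimes\mc C)^A$. The unit and counit are isomorphisms on stalks, by Schur's lemma and the uniqueness of $R$.

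Hence $\TT_V(\mc A\boxtimes L)=\mc A\boxtimes\mc E(V)$ defines a functor $\mc E\colon\Rep(H)\to D(X)$. The isomorphisms
\[
\mc A\boxtimes\mc E(V\otimes V')\cong\TT_V\TT_{V'}(\mc A\boxtimes L)\cong\mc A\boxtimes\bigl(\mc E(V)\otimes\mc E(V')\bigr)
\]
make it monoidal, and it extends $\rho_\chi^*$ by Theorem \ref{yun}(2).

It remains to see that $\mc E(V)$ is a local system of rank $\dim V$, and we may take $V$ irreducible. By (\ref{square}), $\mc E(V)^{\otimes2}\cong\rho_\chi^*(V\otimes V)$ is a local system of rank $(\dim V)^2$ in degree $0$. By the K\"unneth formula, every stalk of $\mc E(V)$ lies in degree $0$ and has dimension $\dim V$. If $s$ is a specialization map between two stalks, then $s\otimes s$ is bijective, and so $s$ is bijective. Thus $\mc E(V)$ is lisse.
\end{proof}

\section{The lifts}\label{lifts}

An irreducible representation $V$ of $H$ defines a homomorphism $G^\vee\to\mr{PGL}(V)$. The next lemma is the classical splitting of an Azumaya algebra by a module of the right rank.

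\begin{lemma}\label{morita}
For irreducible $V\in\Rep(H)$, the monodromy representation of $\mc E(V)$ is isomorphic to a representation $r_V\colon\pi_1(X)\to\mr{GL}(V)$ that lifts $\pi_1(X)\xrightarrow{\rho}G^\vee(L)\to\mr{PGL}(V)$.
\end{lemma}

\begin{proof}
The algebra $\End(V)$ lies in $\Rep(G^\vee)$, and $V$ is a module over it in $\Rep(H)$. A monoidal functor preserves algebras and modules. So the fiber $M$ of $\mc E(V)$ at the base point is a module over the matrix algebra $\End(V)$, and
\[
g(am)=\bigl(\rho(g)\cdot a\bigr)(gm)\qquad(g\in\pi_1(X),\ a\in\End(V),\ m\in M).
\]
Since $\dim M=\dim V$, this module is isomorphic to $V$. Transport the action of $\pi_1(X)$ to $V$ and call it $r_V$. The displayed identity becomes $r_V(g)\,a\,r_V(g)^{-1}=\rho(g)\cdot a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $S=\ker(\tH\to G^\vee)$. The kernel $C$ of $\tH_1\to G^\vee$ is a quotient of $S\times\Gm$, hence a split central torus. The character $\omega_0=\nu|_C$ is surjective with connected kernel $S$, so it extends to a basis $\omega_0,\dots,\omega_n$ of the character group of $C$.

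The weights of $\tH_1$ that restrict to $\omega_i$ form a coset of the root lattice, and every such coset contains a dominant weight that is minuscule on $G^\vee_{\mr{sc}}$. Let $V_i$ be the irreducible representation of $\tH_1$ with this highest weight. In particular $V_0=\nu$. The map
\begin{equation}\label{fiberproduct}
\tH_1\longrightarrow G^\vee\times_{\prod_i\mr{PGL}(V_i)}\prod_{i=0}^n\mr{GL}(V_i)
\end{equation}
is an isomorphism, since it is a map of extensions of $G^\vee$ inducing the isomorphism $(\omega_i)\colon C\to\Gm^{n+1}$ on kernels.

The map $G^\vee_{\mr{sc}}\to\tH$ induces $H\to\tH_1$, along which irreducible representations remain irreducible. By Lemma \ref{morita} and (\ref{fiberproduct}),
\[
\tilde\rho_\chi=(\rho,r_{V_0},\dots,r_{V_n})
\]
is a continuous homomorphism $\pi_1(X)\to\tH_1(L)$. It lifts $\rho_\chi$, because $\nu\circ\tilde\rho_\chi=r_{V_0}$ is the monodromy of $\mc E(\nu)=\rho_\chi^*\nu$.
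\end{proof}

\section{The motives}\label{motives}

Fix a number field $F\supset k$ and $t\in X(F)$. Let $u\colon\Spec k\to\BB A\subset\Bun$ be the tautological point. Let $V\in\Rep(H)$ correspond to $\IC_\lambda$, put $d=d_\lambda$, and let $\Hk_{\le\lambda}$ be the support of $\IC_V$. Define $Y$ to be the fiber of
\[
\Hk_{\le\lambda}\to\Bun\times\Bun\times X
\]
over $(u,u,t)$. It carries an action of $A\times A$. It is an $A$-torsor over an open subset of the fiber of $\righth|_{\Hk_{\le\lambda}}$ at $(u,t)$, and that fiber is an $F$-form of $\Gr_{\le\lambda}$. So $Y$ is a quasi-projective variety of dimension $d$, smooth if $\lambda$ is minuscule, and $\IC_V$ pulls back to $\IC_Y$. Consider the Galois-invariant idempotent
\[
e=\frac{1}{|Z'|\,|A(\bar k)|}\sum_{z\in Z',\ a\in A(\bar k)}\chi(z)\,(za,a)\ \in\ \Q'[A(\bar k)\times A(\bar k)].
\]

\begin{prop}\label{stalk}
There is an isomorphism of $\Gamma_F$-representations $\mc E(V)_t\cong e\IH^d_c(Y_{\overline F},L)$, and both sides are pure of weight $d$.
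\end{prop}

\begin{proof}
By base change, $R\Gamma_c(Y_{\overline F},\IC_Y)$ is the stalk of $\TT_V(u_!L\boxtimes L)$ at $(u,t)$. The sheaf $u_!L$ is the extension by zero of the regular representation of $A$. Its summand on which the deck transformations in $Z'$ act by $\chi^{-1}$ is $R^\vee\otimes\mc A$, where $R=u^*\mc F$ carries its Galois action. By Proposition \ref{functor}, this summand contributes
\[
R^\vee\otimes R\otimes\mc E(V)_t
\]
to $H^0_c(Y_{\overline F},\IC_Y)=\IH^d_c(Y_{\overline F},L)$, with the two copies of $A$ acting on the first two factors. The idempotent $e$ projects to this summand and then takes invariants under the diagonal. The invariants in $R^\vee\otimes R$ are spanned by the identity, which is fixed by $\Gamma_F$. This gives the isomorphism.

Every representation of $G^\vee$ lies in the Tannakian category generated by $V_{\mr{qm}}$. So (\ref{square}) and Theorem \ref{yun}(3) show that $\mc E(V)_t^{\otimes2}$ is pure of weight $2d$, and hence $\mc E(V)_t$ is pure of weight $d$.
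\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By (\ref{fiberproduct}), the representation $V_{\mr{qm}}\oplus V_0\oplus\dots\oplus V_n$ of $\tH_1$ is faithful. Its composite with $\tilde\rho_{\chi,t}$ is $(\rho^*V_{\mr{qm}})_t\oplus\bigoplus_i\mc E(V_i)_t$. The first summand is motivated by Theorem \ref{yun}(3). Each of the others is a Tate twist of some $\mc E(V)_t$ as in Proposition \ref{stalk} with $\lambda$ minuscule, so that $Y$ is smooth.

Choose an equivariant smooth projective compactification $\overline Y$ of $Y$. For instance, normalize a projective compactification of $Y/(A\times A)$ in $Y$ and apply functorial resolution of singularities. Let $Y'$ be a resolution of $\overline Y-Y$. By the long exact sequence of the pair and \cite[Proposition 8.2.7]{Del},
\[
\Gr^W_dH^d_c(Y_{\overline F})=\ker\bigl(H^d(\overline Y_{\overline F})\to H^d(Y'_{\overline F})\bigr).
\]
The idempotent $e$ is a Galois-invariant $\Q'$-linear combination of graphs of automorphisms, so it is an algebraic correspondence on $\overline Y$ defined over $F$. By Proposition \ref{stalk}, $\mc E(V)_t$ is the realization of the object $\ker\bigl(eH^d(\overline Y)\to H^d(Y')\bigr)$ of $\mc M_{F,\Q'}$.
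\end{proof}

\section{Intersection cohomology and arbitrary weights}\label{IH}

\subsection{A cellular formula}
Let $F$ be finitely generated over $\Q$. Cohomology is taken over $\overline F$, with coefficients in $\Ql$ unless others are shown. We quote two results.

\smallskip\noindent
\emph{The basic lemma} (\cite[Lemma 3.3]{Bei}; \cite[\S5]{dCM1}). Let $P$ be a perverse sheaf on $\Af^d$, and let $\emptyset=\Af_{-1}\subset\Af_0\subset\dots\subset\Af_d=\Af^d$ be a flag of affine subspaces. If the flag is general, meaning that it lies in a suitable dense open subset of the variety of flags, then
\[
H^n(\Af_i,\Af_{i-1};P[-d])=0\quad\text{for } n\ne i.
\]
Moreover, the direct image of a given constructible complex along an open immersion into $\Af^d$ commutes with restriction to the members of a general flag.

\smallskip\noindent
\emph{Motives of pairs} (Nori, Arapura; \cite[\S6]{Ara2}, \cite[Chapter 9 and \S10.2]{HM}). Nori motives over $F$ form an abelian category with an exact faithful $\ell$-adic realization. The cohomology groups of pairs of $F$-varieties, their pullback maps, and the connecting maps of triples all lift to this category. Its objects carry weight filtrations, and $\Gr^W_w$ is an exact functor to $\mc M_{F,\Q}$, compatible with realization and with finite extension of $F$.

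\begin{proof}[Proof of Theorem \ref{IHthm}]
Intersection cohomology is a direct sum over irreducible components, so we may assume $Y$ equidimensional. By Poincar\'e duality, which replaces $e$ by its image under $\gamma\mapsto\gamma^{-1}$, it suffices to treat $\IH^m$. The quotient $Y/\Phi$ admits a torsor under a vector bundle whose total space is affine \cite[Lemme 1.5]{Jou}. Pulling it back to $Y$ does not change $\IH^m$, so we may assume $Y$ affine, of pure dimension $d$.

Noether normalization of $Y/\Phi$ gives a finite $\Phi$-invariant map $f\colon Y\to\Af^d$. Let $j\colon U\to Y$ be the preimage of a nonempty principal open set over which $f$ is \'etale, and let $D=Y-U$. Since $j$ is affine, the natural map
\[
\alpha\colon j_!\Ql[d]\to Rj_*\Ql[d]
\]
is a map of perverse sheaves, and its image is $\IC_Y$. Let $P$ range over the source, target, kernel, image and cokernel of $\alpha$. Choose a flag that is general for the five perverse sheaves $f_*P$ and for base change along $f(U)\subset\Af^d$. It can be chosen over $F$, because the variety of flags is rational and $F$ is infinite. Put $Y_i=f^{-1}(\Af_i)$ and $U_i=U\cap Y_i$.

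By the basic lemma, the groups $C^i(P)=H^i(Y_i,Y_{i-1};P[-d])$ form a complex that computes $H^*(Y,P[-d])$. The same vanishing shows that $C^\bullet$ preserves the two short exact sequences relating the five sheaves. Hence $C^\bullet(\IC_Y)$ is the image of $C^\bullet(\alpha)$. Computing the source by excision and the target by base change, we obtain
\begin{equation}\label{IHformula}
\IH^m(Y)=H^m\Bigl(\im\bigl[H^\bullet(Y_\bullet\cup D,\,Y_{\bullet-1}\cup D)\longrightarrow H^\bullet(U_\bullet,U_{\bullet-1})\bigr]\Bigr).
\end{equation}
Here the differentials are connecting maps of triples, and the arrow is pullback along inclusions of pairs. The right side therefore defines a Nori motive. Its $\Gr^W_w$ is an object $M$ of $\mc M_{F,\Q}$ with realization $\Gr^W_w\IH^m(Y)$.

All the pairs in (\ref{IHformula}) are $\Phi$-stable. So $e$ acts on $M\otimes E$ over a finite Galois extension of $F$ that splits $\Phi$. This endomorphism is Galois-invariant, hence defined over $F$ \cite[\S2.5]{And}. Its image is the required motive.
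\end{proof}

\subsection{Arbitrary representations}
Here we use one more result of Yun \cite[\S5]{Yun}. Let $Q\subset G^\vee$ be the Zariski closure of the image of $\rho$. Then either $Q=G^\vee$, or $G$ has type $D_{2m}$ and $Q^\circ$ is a subgroup of type $B_{2m-1}$ (or $G_2$, if $m=2$) containing a principal $\mr{PGL}_2$. In the second case $Q^\circ$ has trivial centralizer and no outer automorphisms, so it is its own normalizer. In both cases $Q$ is connected.

\begin{proof}[Proof of Theorem \ref{allreps}]
Let $V$ be an irreducible representation of $\tH_1$. Proposition \ref{stalk} and Theorem \ref{IHthm} show that $\mc E(V)_t$ is motivated, so it suffices to prove $\mc E(V)\cong\tilde\rho_\chi^*V$. By Lemma \ref{morita} both lift the same projective representation, so $\mc E(V)\cong\epsilon\otimes\tilde\rho_\chi^*V$ for some character $\epsilon$ of $\pi_1(X)$.

Tensor $V$ with copies of the $V_i$ and their duals to obtain a representation $W$ on which $C$ acts trivially, that is, a representation of $G^\vee$. The monoidal functor $\mc E$ preserves duals, and $\mc E(V_i)\cong\tilde\rho_\chi^*V_i$ by construction. Hence
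\[
\rho^*W\cong\mc E(W)\cong\epsilon\otimes\rho^*W.
\]
Taking determinants shows that $\epsilon$ has finite order. If $\epsilon(g)\ne1$, taking traces shows that the character of $W$ vanishes on $\rho(g\ker\epsilon)$. This set is dense in $Q$, since $Q$ is connected, while the character does not vanish at the identity. So $\epsilon=1$.
\end{proof}

\begin{thebibliography}{dCM15}

\bibitem[And96]{And} Y. Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES \textbf{83} (1996), 5--49.

\bibitem[Ara05]{Ara1} D. Arapura, \emph{The Leray spectral sequence is motivic}, Invent. Math. \textbf{160} (2005), 567--589.

\bibitem[Ara13]{Ara2} D. Arapura, \emph{An abelian category of motivic sheaves}, Adv. Math. \textbf{233} (2013), 135--195.

\bibitem[AB09]{AB} S. Arkhipov and R. Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. \textbf{170} (2009), 135--183.

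\bibitem[Bei87]{Bei} A. Beilinson, \emph{On the derived category of perverse sheaves}, Lecture Notes in Math. \textbf{1289}, Springer, 1987, 27--41.

\bibitem[dCM10]{dCM1} M. A. de Cataldo and L. Migliorini, \emph{The perverse filtration and the Lefschetz hyperplane theorem}, Ann. of Math. \textbf{171} (2010), 2089--2113.

\bibitem[dCM15]{dCM2} M. A. de Cataldo and L. Migliorini, \emph{The projectors of the decomposition theorem are motivated}, Math. Res. Lett. \textbf{22} (2015), 1061--1088.

\bibitem[Del74]{Del} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[F{\ae}r24]{Fae} J. F{\ae}rgeman, \emph{Motivic realization of rigid $G$-local systems on curves and tamely ramified geometric Langlands}, arXiv:2405.18268.

\bibitem[HNY13]{HNY} J. Heinloth, B. C. Ng\^o and Z. Yun, \emph{Kloosterman sheaves for reductive groups}, Ann. of Math. \textbf{177} (2013), 241--310.

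\bibitem[HM17]{HM} A. Huber and S. M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.

\bibitem[IvM19]{IM} F. Ivorra and S. Morel, \emph{The four operations on perverse motives}, arXiv:1901.02096.

\bibitem[IwM65]{IwM} N. Iwahori and H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem[Jou73]{Jou} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 293--316.

\bibitem[MV07]{MV} I. Mirkovi\'c and K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007), 95--143.

\bibitem[Pat16]{Pat} S. Patrikis, \emph{Generalized Kuga--Satake theory and rigid local systems, II: rigid Hecke eigensheaves}, Algebra Number Theory \textbf{10} (2016), no.~7. Numbering as in arXiv:1407.1941.

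\bibitem[Yun14a]{Yun} Z. Yun, \emph{Motives with exceptional Galois groups and the inverse Galois problem}, Invent. Math. \textbf{196} (2014), 267--337.

\bibitem[Yun14b]{YunCDM} Z. Yun, \emph{Rigidity in automorphic representations and local systems}, Current Developments in Mathematics 2013; arXiv:1405.3035.

\end{thebibliography}
\end{document}
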